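\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\epsilon}
\newcommand{\gD}{\Delta}
\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\sm}{\mathsf m}
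\newcommand{\sk}{\mathsf k}
\newcommand{\med}{\gamma^{\mathrm{med}}}
\newcommand{\ns}[1]{\|#1\|_{\infty}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The width of the favorable region]{The Width of the Favorable Region for Directed Polymers with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $1+1$ dimensional directed polymer of length $n$ whose site weights have a regularly varying tail of index $\ga\in(0,2)$. Auffinger and Louidor showed that it stays within distance $o(n)$ of a curve determined by the environment. Under a mild condition on the density of the weights, we reduce this distance to $O(\sqrt n)$, uniformly in the temperature. A deviation of size $h$ has quenched probability at most $e^{-ch^2/n}$, for $h$ ranging from order $\sqrt n$ to order $n$. At the temperature where energy and entropy compete, we show that the radius $\sqrt n$ and the rate $h^2/n$ are optimal for every $\ga\neq\frac12$, and that the exponent of the radius is optimal for $\ga=\frac12$. At fixed temperature the radius is at most $n^{\ga/(\ga+2)+o(1)}$.
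\end{abstract}
\maketitle

\section{Introduction}
A directed polymer in random environment is a random walk path which is rewarded for the weights of the space-time sites that it visits. Given i.i.d.\ weights $(\sigma_z)$ and an inverse temperature $\gb>0$, a simple random walk bridge $s$ of length $n$ receives probability
\begin{equation}\label{eq:mu}
\mu_{n,\gb}(s)=\frac1Z\exp\Big(\gb\sum_{z\in s}\sigma_z\Big).
\end{equation}
When the disorder is strong, the environment selects a \emph{favorable region} and the path remains in it. This paper determines the width of that region, in the uniform norm, when
\begin{equation}\label{eq:tail}
\bar F(t)=\bbP(\sigma_z>t)\quad\text{is regularly varying with index }-\ga,\qquad \ga\in(0,2).
\end{equation}

At zero temperature, Hambly and Martin \cite{HM} showed that under \eqref{eq:tail} the largest weights determine the optimal path. Auffinger and Louidor \cite{AL} treated positive temperature. They found that energy and entropy are comparable when $\gb=n^{1-2/\ga+o(1)}$, and that the polymer then follows a random curve of height of order $n$, up to an error $o(n)$. Torri \cite{T} extended their result on the random critical temperature to all $\ga<\frac12$. Higher temperatures were studied by Dey and Zygouras \cite{DZ} and by Berger and Torri \cite{BT,BT2}, who found the scaling limits of the free energy and the order of the distance between the polymer and the \emph{axis}. The closest result to ours is in \cite{BT}: for the polymer with a free endpoint and $\ga<\frac12$, on the event that the limiting favorable curve is the axis, the path stays at distance $O(\sqrt n)$ from it. When the limiting curve is nontrivial, we know of no earlier bound better than $o(n)$. For light tails, path localization has been proved in the sense of overlap \cite{C,B}, which does not control the uniform distance.

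We show [Theorem~\ref{thm:main}, Corollary~\ref{cor:main}] that at every temperature the polymer is confined to a tube of radius $O(\sqrt n)$, with Gaussian quenched tails. The radius is smaller at low temperature. We also prove [Theorem~\ref{thm:lower}] that, under the scaling of \cite{AL} and for $\ga\ne\frac12$, no choice of the center gives a smaller radius or a faster decay.

The following heuristic explains the answer. It is an instance of the droplet picture of Fisher, Huse and Hwa \cite{FH,HF}. A detour of height $h$ and duration $\ell$ costs entropy $\gD=h^2/\ell$. Its natural duration is the one for which a box of size $\ell\times h$ contains about one site with $\gb\sigma_z\ge\gD$. The path offers $n/\ell$ such detours, and the net cost of each is spread over a range of order $\gD$. The cheapest should therefore cost about $\ell\gD/n=h^2/n$, whatever the value of $\ga$. For $\ga>\frac12$ these near-ties produce our lower bound. For $\ga<\frac12$ the same answer has a simpler cause: the polymer visits boundedly many significant weights and moves freely between them.

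Several tools are adapted from elsewhere. Bounding near-ties by averaging over a single weight is the idea of Wegner's estimate \cite{W}. Our bounds on the number of weights that a path of given entropy can collect are variants of the entropy-controlled last passage estimates of \cite{BT2}, and one of them is proved by counting lattice animals, as in \cite{CGGK}. Resampling the environment to create an almost optimal competitor appears in \cite{BSS}.

\section{Setup and Results}
Let $n$ be even and let $\cL_n$ be the set of paths $s:\{0,\dots,n\}\to\bbZ$ with steps $\pm1$ and $s(0)=s(n)=0$. A \emph{site} is a point $z=(t,s(t))$ with $0<t<n$ and $s\in\cL_n$, in which case we write $z\in s$. Space and time are not rescaled. The weights $\sigma_z$ are positive and i.i.d., have a density $f$, and satisfy \eqref{eq:tail}. The measure $\mu=\mu_{n,\gb}$ on $\cL_n$ is given by \eqref{eq:mu}. This is the setting of \cite{AL}. We add to it the assumption
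\begin{equation}\label{eq:H1}
\limsup_{t\to\infty}\ t f(t)/\bar F(t)<\infty ,
\end{equation}
and, for the lower bound only,
\begin{equation}\label{eq:H2}
\liminf_{t\to\infty}\ t f(t)/\bar F(t)>0 .
\end{equation}
Both follow from \eqref{eq:tail} if $f$ is eventually monotone, since the ratio then tends to $\ga$ \cite[Theorem~1.7.2]{BGT}.

For $h>1$ let $b(h)$ be the smallest solution of $\bar F(b(h))=h^{-2}$, so that $b(h)=h^{2/\ga+o(1)}$, and set
\[
\gL(h)=\frac hn\,\max\{h,\ \gb\, b(h)\}.
\]
The center of our tube is the \emph{median curve}: $\med(t)$ is the smallest median of $s(t)$ under $\mu$. It is a function of the environment.

\begin{thm}\label{thm:main}
Assume \eqref{eq:tail} and \eqref{eq:H1}, and let $\kappa\in(0,\frac12]$. There is a constant $C$, depending only on $\kappa$ and the law of the weights, such that for all $n$, $\gb>0$, $h\ge n^\kappa$ and $u\ge1$,
\[
\bbP\Big(\mu_{n,\gb}\big(\ns{s-\med}>h\big)>e^{-u}\Big)\le C\Big(\frac{u}{\gL(h)}+\frac1{n^2}\Big).
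\]
\end{thm}

\begin{cor}\label{cor:main}
Assume \eqref{eq:tail} and \eqref{eq:H1}.
\begin{enumerate}
\item For every $\gep>0$ there are $K,c>0$ such that for all $n$, $\gb>0$ and $h\ge K\sqrt n$, with $\bbP$-probability at least $1-\gep$,
\[
\mu_{n,\gb}\big(\ns{s-\med}>h\big)\le e^{-ch^2/n}.
\]
\item If $\gb>0$ is fixed and $\xi>\ga/(\ga+2)$, then $\mu_{n,\gb}(\ns{s-\med}>n^\xi)\to0$ in probability.
\end{enumerate}
\end{cor}

To compare with \cite{AL}, suppose that
\begin{equation}\label{eq:scaling}
\gb_n\, b(n)/n\longrightarrow\bar\gb\in[0,\infty],
\end{equation}
and let $\gamma^*$ be the maximizer of their energy--entropy functional, in our units. Theorem~2.1 of \cite{AL} states that for \emph{fixed} $\gd,\gep>0$ and large $n$, with probability at least $1-\gep$, the quantity $\mu(\ns{s-\gamma^*}>\gd n)$ is at most $e^{-cn}$ if $\bar\gb<\infty$, and at most $e^{-c\gb_nb(n)}$ if $\bar\gb=\infty$. In particular $\ns{\med-\gamma^*}=o(n)$ in probability, so the two curves have the same scaling limit. Theorem~\ref{thm:main} gives both of these rates when $h=\gd n$.

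The next theorem shows that the first part of the corollary is sharp. The infima are over all functions $\gamma:\{0,\dots,n\}\to\bbR$, so the center may depend on the environment in any way.

\begin{thm}\label{thm:lower}
Assume \eqref{eq:tail}, \eqref{eq:H1}, \eqref{eq:H2}, and \eqref{eq:scaling} with $0<\bar\gb<\infty$. Let $\gep\in(0,\frac12)$.
\begin{enumerate}
\item If $\ga\ne\frac12$ and $\sqrt n\le h_n=o(n)$, there is $K$ such that for large $n$, with $\bbP$-probability at least $1-\gep$,
\[
\inf_\gamma\ \mu_{n,\gb_n}\big(\ns{s-\gamma}>h_n\big)\ge e^{-Kh_n^2/n}.
\]
\item If $\ga=\frac12$, there is $c>0$ such that for large $n$, with $\bbP$-probability at least $1-\gep$, we have $\inf_\gamma\mu_{n,\gb_n}(\ns{s-\gamma}>n^{1/2-\gep})\ge c$.
\end{enumerate}
\end{thm}

Thus, in this regime and for $\ga\neq\frac12$, some tube of radius $h_n$ has mass tending to $1$ in probability if and only if $h_n/\sqrt n\to\infty$.

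We do not know whether \eqref{eq:H1}, which is not needed in \cite{AL}, can be dropped. We do not claim that $\gamma^*$ can replace $\med$ on scales below $n$. At $\ga=\frac12$ we determine only the exponent of the radius, and for $\bar\gb\in\{0,\infty\}$ we prove only upper bounds.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states two elementary propositions on paths. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:loc}, and Theorem~\ref{thm:lower} in Section~\ref{sec:opt}. The two propositions are proved in Section~\ref{sec:deferred}.

\section{Preliminaries}\label{sec:prelim}
Constants $c,C>0$ may change from line to line. Until Section~\ref{sec:opt} they depend only on $\kappa$ and the law of the weights, and never on $\gb$. We always assume that $n$ exceeds such a constant; smaller $n$ are covered by the term $Cn^{-2}$ in Theorem~\ref{thm:main}.

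\subsection{The weights}
Put $X_z=\gb\sigma_z$, $H(s)=\sum_{z\in s}X_z$ and $q(x)=\bbP(X_z>x)$, and let $g$ be the density of $X_z$. Fix $\ga'\in(\ga,2)$. Potter's bounds \cite[Theorem~1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
q(v)\le C(x/v)^{\ga'}q(x)\quad(0<v\le x),\qquad\text{and hence}\qquad \bbE(X_z\wedge v)^2\le Cv^2q(v).
\end{equation}
For any fixed $\ga''<\ga$ they also give
\begin{equation}\label{eq:potter2}
q(v)\ge c(x/v)^{\ga''}q(x)\qquad\text{if }v\le x\text{ and }q(v)\le\tfrac12 .
\end{equation}
By \eqref{eq:H1} there is $q_0\in(0,\frac12]$ such that
\begin{equation}\label{eq:dens}
g(x)\le Cq(w)/w\qquad\text{if }x\ge w\text{ and }q(w)\le q_0 .
\end{equation}
Also, \eqref{eq:potter} implies $b(2^kh)\ge c2^kb(h)$, so that
\begin{equation}\label{eq:Lambda}
\gL(2^kh)\ge c\,4^k\gL(h),\qquad k\ge0.
\end{equation}
For independent $U_i\ge0$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives the standard bound
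\begin{equation}\label{eq:lowertail}
\bbP\Big(\sum_i (U_i-\bbE U_i)\le -x\Big)\le\exp\Big(-\frac{x^2}{2\sum_i\bbE U_i^2}\Big).
\end{equation}

Let $p(x)=(1+e^{-x})^{-1}$. The probability of visiting a site $z$ can be written as
\begin{equation}\label{eq:threshold}
p_z:=\mu(z\in s)=p(X_z-T_z),\qquad e^{-T_z}=\frac{\sum_{s\ni z}e^{H(s)-X_z}}{\sum_{s\not\ni z}e^{H(s)}} .
\end{equation}
The \emph{threshold} $T_z$ and the measures $\mu(\,\cdot\mid z\in s)$, $\mu(\,\cdot\mid z\notin s)$ do not depend on $X_z$.

\subsection{Paths on an interval}\label{sub:paths}
Let $I=[i,i+L]\subseteq[0,n]$ have integer endpoints. A site is \emph{inside} $I$ if its time lies in $(i,i+L)$. For a path $s$ we define the following.
\begin{itemize}
\item $H_I(s)$ and $M_I(s)$ are the sum and the maximum of $X_z$ over the sites of $s$ inside $I$.
\item $\be=\be_I(s)=(s(i),s(i+L))$ is the pair of endpoints. It takes at most $n^2$ values. The \emph{chord} $\chi_\be$ is the affine function on $I$ with these end values.
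\item $a_I(s)=a(\be)$ is the smaller of the numbers of up steps and of down steps in $I$.
\item For even $L$, $d_I(s)$ is the value of $|s-\chi_\be|$ at the midpoint of $I$. Note that $d_I\le a_I$.
\end{itemize}
Let $P_\be$ be the uniform law on paths over $I$ with endpoints $\be$, let $E_\be$ be its expectation, and put $Z_\be=E_\be[e^{H_I}]$. For an event $\cB$ determined by the path on $I$,
\begin{equation}\label{eq:gibbs}
\mu(\cB)=\frac{\sum_\be\nu(\be)E_\be[e^{H_I};\cB]}{\sum_\be\nu(\be)Z_\be},
\end{equation}
where the numbers $\nu(\be)>0$ do not depend on the weights inside $I$. Given also $a\ge1$, set
\begin{equation}\label{eq:rpi}
r(x)=\min\{a,\sqrt{ax}\},\qquad \pi(x)=L\,r(x)\,q(x).
\end{equation}
Roughly, a bridge with $a(\be)\approx a$ can move a distance $r(x)$ from its chord at entropy cost $x$, and $\pi(x)$ is the mean number of weights above $x$ within that distance.

The proofs of the next two propositions are in Section~\ref{sec:deferred}.

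\begin{prop}\label{prop:bridge}
Let $1\le a\le a(\be)\le2a$. In parts (1) and (4), let $L$ be even.
\begin{enumerate}
\item $P_\be(d_I\ge d)\le2(n+1)e^{-d^2/(11a)}$. Also $P_\be(d_I\ge d)\le 2e^{-d^2/L}$, for every $\be$.
\item Let $x\ge\log(n+1)$ and divide $I$ into $k\le\min\{x,a\}$ intervals. With $P_\be$-probability at least $1-e^{-20x}$, the oscillations of $s-\chi_\be$ over these intervals sum to at most $120\,r(x)$.
\item If $t+y$ is even, $t$ lies in the middle third of $I$, and $d=|y-\chi_\be(t)|\le a/3$, then $P_\be(s(t)=y)\ge(n+1)^{-2}e^{-3d^2/a}$.
\item If $a(\be)\ge\gd L$ and $\sqrt L\le h\le\gd L/20$, then $P_\be(|s(i+L/2)-y|>h)\ge e^{-C_\gd h^2/L}$ for all $y\in\bbR$.
\end{enumerate}
\end{prop}

For $L=2,4,8,\ldots\le n$, let $\cI_L$ be the family of subintervals of $[0,n]$ of length $L$ with endpoints in $\frac L2\bbZ$. It has at most $2n/L$ members.

\begin{prop}\label{prop:dyadic}
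If $s,s'\in\cL_n$ agree at both endpoints of an interval $J$, then
\[
\max_J|s-s'|\le24\sum_L\max\{d_I(s)\vee d_I(s'):\ I\in\cI_L,\ I\subseteq J\},
\]
where an empty maximum is $0$.
\end{prop}

\section{Localization}\label{sec:loc}
We compare two independent samples of $\mu$. Where they separate, either one of them visits a large weight that the other narrowly misses, or one of them bends with no large weight to pay for it. Three lemmas deal with these possibilities. We state them, deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and then prove them.

The first lemma says that a large weight is rarely close to its threshold. Given $h>0$ and $u\ge1$, define for $z=(t,y)$
\[
Y_z=\mu(z\in s)\,\mu\big(z\notin s,\ |s(t)-y|\le2h\big),\qquad V_z=\min\big\{1,\ e^u\mu(|s(t)-y|\le2h)\big\}.
\]

\begin{lem}\label{lem:site}
Let $q(w)\le q_0$. Let $B,B'$ be events such that replacing $X_z$ by any value in $(0,w]$ turns every environment in $B'$ into one in $B$. Then
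\[
\bbE\big[\min\{1,e^uY_z\};\ X_z>w,\ B'\big]\le Cu\,\frac{q(w)}w\,\bbE[V_z;B].
\]
\end{lem}

The second lemma says that a piece of the polymer which is long, or strongly bent, must visit a large weight.

\begin{lem}\label{lem:slab}
There are constants $\eta,R_*>0$ with the following property. Let $I$ have length $L$, let $a\ge n^{\kappa/2}$, $w\ge\frac1{10}\log n$ and $R_*\le R\le n$, and put $\cB=\{a\le a_I\le2a,\ M_I\le w\}$.
\begin{enumerate}
\item If $\pi(Rw)\ge R$, then $\bbP(\mu(\cB)>e^{-Rw})\le Ce^{-cR^\eta}$.
\item If $L$ is even, the same bound holds for $\cB\cap\{d_I\ge10\sqrt{aRw}\}$, with no condition on $\pi$.
\end{enumerate}
\end{lem}

The third lemma avoids a logarithmic loss when significant weights are very sparse.

\begin{lem}\label{lem:weak}
Let $w=\frac1{10}\log n$ and suppose that $q(w)\le n^{-4/3}$. There is an event $\Omega$ with $\bbP(\Omega^c)\le n^{-3}$ such that for every $I$ of even length $L$ and every $d>0$,
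\[
\bbE\big[\mu(M_I\le w,\ d_I\ge d);\ \Omega\big]\le Ce^{-d^2/L}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y(h)=\mu^{\otimes2}(\ns{s-s'}>h)$, which vanishes for $h\ge n$. If $s(t)$ is more than $h$ away from $\med(t)$, then with probability at least $\frac12$ it is more than $h$ away from $s'(t)$. Therefore
\begin{equation}\label{eq:median}
\mu(\ns{s-\med}>h)\le2Y(h).
\end{equation}
Fix $n$ and $\gb$, and let $A\in[1,n^2]$ be the smallest number in this range such that
\[
\bbP(Y(h)>e^{-u})\le A\big(u/\gL(h)+n^{-2}\big)\qquad\text{for all }h\ge n^\kappa,\ u\ge1 .
\]
By \eqref{eq:median} it suffices to show that $A\le C$. We shall prove that
\begin{equation}\label{eq:claim}
\bbP\big(Y(h)-Y(2h)>e^{-u}\big)\le CA^{2/3}u/\gL(h)+Cn^{-3}\qquad(n^\kappa\le h<n,\ u\ge1).
\end{equation}
Apply this to the pairs $(2^kh,u+k+1)$ with $2^kh<n$, and sum over $k\ge0$ using \eqref{eq:Lambda}. This gives $A\le CA^{2/3}$, and so $A\le C$. Write $\gL=\gL(h)$.

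\smallskip\noindent\emph{Step 1: the number of sites within reach.}
In this step we assume only that $h\ge n^\kappa$ and $1\le u\le\gL$. Sort the sites at a given time $t$ by their distance from $\med(t)$. By \eqref{eq:median}, the sum of $V_z$ over these sites is at most
\[
V:=Ch+C\sum_{k\ge0:\,2^kh<n}2^kh\,\min\{1,e^uY(2^kh)\}.
\]
The $k$-th minimum has mean $\int_0^1\bbP(Y(2^kh)>ve^{-u})\,dv\le CA(4^{-k}+n^{-2})$. Since it is at most $1$, Minkowski's inequality gives
\begin{equation}\label{eq:volume}
\|V\|_{L^{3/2}(\bbP)}\le Ch+CA^{2/3}\sum_{k\ge0:\,2^kh<n}2^kh\,\big(4^{-2k/3}+n^{-4/3}\big)\le CA^{2/3}h .
\end{equation}
Let $q(w)\le q_0$, and let $B$ and $B'_z$ be related as in Lemma~\ref{lem:site} for each site $z$ inside $I$. That lemma and H\"older's inequality yield
\begin{equation}\label{eq:wegner}
\sum_{z\text{ inside }I}\bbE\big[\min\{1,e^uY_z\};X_z>w,B_z'\big]\le CA^{2/3}u\,|I|\,h\,\frac{q(w)}w\,\bbP(B)^{1/3}.
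\end{equation}
We shall combine this with Markov's inequality in the form $\bbP(\sum_iU_i>e^{-u}/12)\le12\sum_i\bbE\min\{1,e^uU_i\}$, valid for any $U_i\ge0$.

\smallskip\noindent\emph{Step 2: scales.}
In proving \eqref{eq:claim} we may assume that $u\le c_0\gL$, for a small constant $c_0\le1$. Let $\ell$ be the largest number in $[h,n]$ with $\ell h\,q(n\gL/\ell)\le1$. It exists, because $\ell=h$ satisfies the inequality. Put $\gD=n\gL/\ell\ge\gL$. Then
\begin{equation}\label{eq:scales}
nh\,q(\gD)/\gD\le1/\gL ,
\end{equation}
and there are two cases.
\begin{enumerate}
\item[(i)] If $\gb b(h)\ge h$, then $\ell=h$, $\gD\ge h$ and $\ell hq(\gD)=1$.
\item[(ii)] If $\gb b(h)<h$, then $\ell\gD=h^2$, and $\ell hq(\gD)=1$ unless $\ell=n$.
\end{enumerate}
Define
\[
w_0=\max\{u,\ \tfrac1{10}\log n,\ \gD n^{-\kappa/20}\}.
\]
By \eqref{eq:potter}, $q(w_0)\le Cn^{\kappa/10}q(\gD)\le Cn^{\kappa/10}h^{-2}\le q_0$. For $L=2,4,8,\ldots\le n$ put
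\[
\phi_L=\max\{L/\ell,\ \ell/L\},\qquad h_L=c_*h\max\{\phi_L^{-\zeta},\ (L/n)^{1/4}\},\qquad\zeta=\min\{\ga,\kappa\}/40,
\]
where the constant $c_*$ is so small that $24\sum_Lh_L\le h$.

A \emph{triple} $\tau=(I,a,w)$ consists of an interval $I\in\cI_L$, a power of two $a\in[h_L/2,L]$, and a number $w\in\{w_0,2w_0,4w_0,\dots\}$ with $w\le2\gD$. There are at most $n^2$ triples. To each we attach
\begin{gather*}
\cB_\tau=\{a\le a_I\le2a,\ M_I\le w,\ d_I\ge h_L\},\\
D=2\gD/w,\qquad Q=\phi_L\cdot(L/a)\cdot D,\qquad R=Q^\zeta .
\end{gather*}
Each of the three factors of $Q$ is at least $1$ and runs through at most two geometric progressions of ratio $2$. Hence any sum of the form $\sum_{L,a,w}Q^Ce^{-cQ^c}$ is bounded by a constant.

We claim that, for a large constant $Q_0$,
\begin{equation}\label{eq:triple}
\bbP\big(\mu(\cB_\tau)>e^{-Rw}\big)\le Ce^{-cQ^c}\qquad\text{if }Q\ge Q_0 .
\end{equation}
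We have $a\ge chn^{-\zeta}\ge n^{\kappa/2}$ and $R_*\le R\le n$. If $h_L\ge10\sqrt{aRw}$, the claim follows from Lemma~\ref{lem:slab}(2). Suppose that $h_L<10\sqrt{aRw}$. Then $r(Rw)\ge h_L/10\ge ch/R$, and by \eqref{eq:potter}
\[
\pi(Rw)\ge cR^{-3}\,Lh\,q(w).
\]
Write $\gl=L/\ell$. In case (ii), squaring $ch/R<10\sqrt{aRw}$ gives $(L/a)D\le CR^3\gl$. If $\gl\le1$, this says $Q\le CQ^{3\zeta}$, which is false for large $Q_0$. So $\gl>1$. It follows that $\ell<n$ and $Q\le CR^3\gl^2$, and hence $\pi(Rw)\ge cR^{-3}\gl\ge cR^{-5}Q^{1/2}$.

In case (i), the bound $a\ge ch/R$ gives $L/a\le CR\gl$. Thus $\gl\ge c/R$, $\phi_L\le CR^2\gl$ and $Q\le CR^3\gl^2D$. By \eqref{eq:potter2},
\[
\pi(Rw)\ge cR^{-3}\gl D^{\ga/4}=cR^{-3}\gl^{1-\ga/2}(\gl^2D)^{\ga/4}\ge cR^{-6}Q^{\ga/4}.
\]
Since $Q^{1/2}\ge Q^{\ga/4}\ge R^{10}$, in both cases $\pi(Rw)\ge R$. Lemma~\ref{lem:slab}(1) now proves \eqref{eq:triple}.

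\smallskip\noindent\emph{Step 3: decomposition.}
Suppose that $h<\ns{s-s'}\le2h$. Apply Proposition~\ref{prop:dyadic} between two consecutive meetings of $s$ and $s'$ that surround the maximum. We find $I\in\cI_L$ on which one of the paths, say $s$, has $d_I(s)\ge h_L$. Every site of $s$ inside $I$ is missed by $s'$, by a distance of at most $2h$. Sorting by the value of $M_I(s)$ gives $Y(h)-Y(2h)\le2(\Sigma_1+\Sigma_2+\Sigma_3)$, where
\begin{align*}
\Sigma_1&=\sum_zY_z\one\{X_z>\gD\vee w_0\},\\
\Sigma_2&=\sum_{\tau:\,w>w_0}\min\Big\{\mu(\cB_\tau),\ \sum_{z\text{ inside }I}Y_z\one\{w/2<X_z\le w\}\Big\},\\
\Sigma_3&=\sum_L\sum_{I\in\cI_L}\mu(M_I\le w_0,\ d_I\ge h_L).
\end{align*}
It remains to bound each $\bbP(\Sigma_i>e^{-u}/6)$ by the right side of \eqref{eq:claim}. For $\Sigma_1$ this follows from \eqref{eq:wegner} with $I=[0,n]$, together with \eqref{eq:scales}.

For $Q\ge Q_0$ put $B_\tau=\{\mu(\cB_\tau)>e^{-Rw}\}$ and $B'_\tau=\{\mu(\cB_\tau)>e^{-(R-1)w}\}$. For $Q<Q_0$ let both events be the whole space. If $Q_0$ is large, the terms of $\Sigma_2$ for which $B_\tau'$ fails add up to at most
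\begin{equation}\label{eq:negl}
n^2\exp\big(-(Q_0^\zeta-1)w_0\big)\le e^{-u}/12 .
\end{equation}
Changing $X_z$ within $(0,w]$ leaves the set $\cB_\tau$ unchanged, and changes its measure by a factor of at most $e^w$. So \eqref{eq:wegner} applies with $w/2$ in place of $w$, with $B=B_\tau$, and with $B_z'=B_\tau'\cap\{X_z\le w\}$. By \eqref{eq:potter} and \eqref{eq:scales}, $nh\,q(w/2)/w\le CD^3/\gL$. With \eqref{eq:triple} we obtain
\[
\bbP(\Sigma_2>e^{-u}/6)\le CA^{2/3}\frac u\gL\sum_{L,a,w}D^3e^{-cQ^c}\le CA^{2/3}\frac u\gL .
\]

For $\Sigma_3$, suppose first that $w_0$ equals $u$ or $\gD n^{-\kappa/20}$. Then $w_0\le\gD$, and $\Sigma_3\le\sum_{\tau:\,w=w_0}\mu(\cB_\tau)$. By \eqref{eq:negl}, this is at most $e^{-u}/6$ unless one of the corresponding events $B_\tau$ occurs. The probability of that is at most
\[
C\sum_{L,a}\frac nL\,e^{-cQ^c}\le C\,\frac n\ell\,e^{-c(\gD/w_0)^c}.
\]
If $w_0=u$, this is at most $Cnu/(\ell\gD)=Cu/\gL$. If $w_0=\gD n^{-\kappa/20}$, it is at most $Cn^{-3}$.

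Finally suppose that $w_0=\frac1{10}\log n$. Then $\gD\le n^{\kappa/20}\log n<h$. So we are in case (ii), and $h^2/n=\gL\ge1$. Moreover $q(w_0)\le Cn^{\kappa/10}\gD h^{-3}\le n^{-4/3}$. Lemma~\ref{lem:weak} and the bound $h_L\ge c_*h(L/n)^{1/4}$ give
\[
\bbP(\Sigma_3>e^{-u}/6)\le n^{-3}+Ce^u\sum_L\frac nL\,e^{-c_*^2\gL\sqrt{n/L}}\le n^{-3}+Ce^{u-c\gL}\le n^{-3}+\frac C\gL,
\]
provided $c_0$ is small. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (1) we may assume $h<n$, by \eqref{eq:median}. Theorem~\ref{thm:main} with $\kappa=\frac12$ then gives the bound $Cun/h^2$. Take $u=ch^2/n$ with $c=\gep/C$, and $K\ge1$ so large that $u\ge1$. In (2) we have $\gL(n^\xi)\ge n^{\xi(1+2/\ga)-1-o(1)}\to\infty$. Take $\kappa=\min\{\xi,\frac12\}$ and $u=\gL(n^\xi)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:site}]
Condition on all the weights except $X_z$. We may assume that $B$ holds whenever $X_z\le w$, since otherwise $B'$ cannot occur. Put
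\[
\rho=\mu\big(|s(t)-y|\le2h\mid z\notin s\big),\qquad G=e^u\rho\,\big(1-p(w-T_z)\big)\le e^u .
\]
When $X_z=x>w$, \eqref{eq:threshold} gives
\[
e^uY_z=e^u\rho\,p_z(1-p_z)\le e^u\rho\,e^{-|x-T_z|}\le2G\,e^{-|x-(T_z\vee w)|},
\]
because $1-p(w-T_z)\ge\frac12e^{-(w-T_z)^+}$. By \eqref{eq:dens}, the conditional expectation on the left side of the lemma is at most
\[
C\frac{q(w)}w\int_\bbR\min\{1,2Ge^{-|x|}\}\,dx\le Cu\,\frac{q(w)}w\min\{1,G\}.
\]
On the other hand, $X_z\le w$ with probability at least $\frac12$. In that case $B$ holds and $V_z\ge\min\{1,e^u\rho(1-p_z)\}\ge\min\{1,G\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
Condition on the weights that are not inside $I$, so that $\nu$ in \eqref{eq:gibbs} is fixed. We know nothing about $\nu$, and it may let the path choose among many pairs $\be$. The point is that a choice wide enough to offer an unusual collection of small weights also offers a single weight which is better still.

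In this proof a \emph{pair} is a value $\be$ with $a\le a(\be)\le2a$; we may assume that one exists. Fix $\theta\in(\ga'/2,1)$ and set
\[
\eta=\tfrac12\min\{2\theta-\ga',\ \kappa/4\},\qquad\sm=(L-1)\,\bbE(X_z\wedge w).
\]
A \emph{level} is a number $x=2^jRw\le4nw$ with $j\ge0$. For large $R_*$, all levels exceed $10\log(n+1)$. Call $x$ \emph{rich} if $\pi(x)\ge(x/w)^\eta$. Let $x_1$ be the largest rich level, or $Rw$ if there is none. Since $\pi(x)\le C\pi(2x)$,
\begin{equation}\label{eq:poor}
\pi(x)\le C(x/w)^\eta\qquad\text{for all levels }x\in[x_1,nw].
\end{equation}
We split $\cB$ into $\cB_-=\cB\cap\{H_I-\sm\le x_1\}$ and the sets $\cB_x=\cB\cap\{x<H_I-\sm\le2x\}$, for levels $x\in[x_1,nw]$.

\smallskip\noindent\emph{Step 1: lower bounds on $Z_\be$.}
Let $P$ be $P_\be$, or $P_\be$ conditioned to visit a given site. The sum $\sum_{z}P(z\in s)(X_z\wedge w)$ over the sites inside $I$ has mean $\sm$. If $x_1\le nw$, then by \eqref{eq:potter} and \eqref{eq:poor} the second moments of its terms add up to at most
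\[
CLw^2q(w)\le C\frac{x_1^2}{r(x_1)}\,\pi(x_1)\Big(\frac w{x_1}\Big)^{2-\ga'}\le\frac{Cx_1^2}{\sqrt a}.
\]
By \eqref{eq:lowertail}, outside an event of probability $n^5e^{-c\sqrt a}$ all these sums are at least $\sm-x_1$. If $x_1>nw$, this is trivially true.

The \emph{$x$-tube} of $\be$ is the set of sites in the middle third of $I$ within distance $r(x)/3$ of $\chi_\be$. It has at least $cLr(x)$ sites. By Proposition~\ref{prop:bridge}(3), each is visited with $P_\be$-probability at least $e^{-x}$. Jensen's inequality now gives, for all pairs and all levels $x\ge x_1$,
\begin{equation}\label{eq:Zlower}
Z_\be\ge e^{\sm-x_1},\qquad\text{and}\qquad Z_\be\ge e^{\sm+4x}\ \text{ if the $x$-tube of $\be$ contains a weight above }7x .
\end{equation}

\smallskip\noindent\emph{Step 2: small weights.}
Fix a level $x\in[x_1,nw]$ and write $r=r(x)$, $\pi=\pi(x)$ and $\varrho=x/w\ge R$. Put
\[
v_j=2^{-j}w,\qquad k_j=\lceil(x/v_j)^\theta\rceil,\qquad\sk=\min\{x,a\}\le r,\qquad l=\lceil\varrho^\eta/\pi\rceil .
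\]
Let $J\le C\log x$ be the first $j\ge0$ with $k_j>\sk$. Among the sites of $s$ inside $I$, let $N_j(s)$ be the number with $X_z>v_{j+1}$, and let $H'(s)$ be the sum of $X_z\wedge v_J$. On $\cB$ we have $H_I\le H'+\sum_{j<J}v_jN_j$. Also $\sum_jv_jk_j\le Cx\varrho^{\theta-1}\le x/2$. So every path in $\cB_x$ has either $H'>\sm+x/2$, or $N_j\ge k_j$ for some $j<J$.

For a fixed path, $H'$ is a sum of independent terms bounded by $v_J$. Its mean is at most $\sm$. By \eqref{eq:potter} and \eqref{eq:poor}, its variance is at most $C(x^2/r)(v_J/x)^{2-\ga'-\eta}$. Since $x/v_J\ge c\sk^{1/\theta}$ and $r\ge\sk$, Bernstein's inequality gives
\[
\bbP(H'>\sm+x/2)\le\exp(-c\sk^{1+c}).
\]
If $x\le a$, this is at most $e^{-20x}$, and we apply Markov's inequality for each pair. If $x>a$, we take a union bound over the at most $2n(n+1)^{2a}$ paths on $I$ with $a_I\le 2a$, using $a\ge n^{\kappa/2}$. In both cases, outside an event of probability $e^{-\sk}$,
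\begin{equation}\label{eq:tiny}
P_\be(H'>\sm+x/2)\le e^{-11x}\qquad\text{for all pairs }\be .
\end{equation}

Now let $j<J$ and $k=k_j$. Divide $I$ into $k$ intervals of length at most $2L/k$. Call a path \emph{$j$-regular} if it obeys the oscillation bound of Proposition~\ref{prop:bridge}(2) for this division. A \emph{cell} is the set of pairs within sup-distance $r$ of a given pair $\be_0$. Given a cell, cut the plane into bands of height $r/k\ge1$ parallel to $\chi_{\be_0}$. Together with the $k$ intervals, these form boxes with at most $CLr/k^2$ sites each.

Consider a $j$-regular path with endpoints in the cell. Over each interval it stays within a range of consecutive bands. The lengths of these ranges add up to at most $Ck$, successive ranges intersect, and the first meets one of the $2k+3$ bands nearest to $\chi_{\be_0}$. There are at most $C^k$ such families of boxes, and each contains at most $CLr/k$ sites. So the probability that some such path has $N_j\ge k$ is at most
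\[
\Big(\frac{CLr\,q(v_{j+1})}{k^2}\Big)^{k}\le\big(C\pi\,(x/v_j)^{\ga'-2\theta}\big)^{k}\le(el)^{-k}.
\]
The last inequality holds for large $R_*$, because $\pi\le C\varrho^\eta/l$ by \eqref{eq:poor}. Call the cell \emph{bad} if this event occurs for some $j<J$. Summing over $j$,
\begin{equation}\label{eq:cell}
\bbP(\text{a given cell is bad})\le Cl^{-3}e^{-\varrho^\theta}.
\end{equation}
If \eqref{eq:tiny} holds and $\be$ lies in a cell that is not bad, then
\begin{equation}\label{eq:tame}
P_\be(\cB_x)\le e^{-11x}+Je^{-20x}\le e^{-10x}.
\end{equation}

\smallskip\noindent\emph{Step 3: the measure of $\cB_x$.}
Let $K$ be a large constant. Choose pairs $\be_1,\be_2,\dots$ one at a time, each maximizing $\nu$ among the pairs at distance more than $Klr$ from the previous ones. Stop after $l$ choices, or when no pair is left. Let $\cN$ be the set of pairs within distance $Klr$ of a chosen one. It does not depend on the weights inside $I$, and it is covered by $Cl^3$ cells. By \eqref{eq:cell}, none of these is bad, outside an event of probability $Ce^{-\varrho^\theta}$. By \eqref{eq:tame} and \eqref{eq:Zlower}, the pairs in $\cN$ then contribute at most $e^{2x-10x+x_1}\le e^{-7x}$ to $\mu(\cB_x)$ in \eqref{eq:gibbs}.

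Suppose that some pair lies outside $\cN$. Then $l$ pairs were chosen, and $\nu(\be)\le\nu(\be_i)$ for all $\be\notin\cN$ and all $i\le l$. If the $x$-tubes of two chosen pairs meet, the slopes of their chords differ by at least $Klr/(2L)$ and at most $2$. So the two tubes share at most $CLr/(Kl)$ sites. For large $K$, the union of the $l$ tubes therefore has at least $clLr$ sites. It contains a weight above $7x$, outside an event of probability $e^{-cl\pi}\le e^{-c\varrho^\eta}$. By \eqref{eq:Zlower}, each $\be\notin\cN$ then contributes at most $e^{2x-4x}$. Hence
\[
\mu(\cB_x)\le e^{-7x}+n^2e^{-2x}.
\]
The sum of these bounds over the levels $x\ge x_1$ is at most $\frac12e^{-Rw}$.

\smallskip\noindent\emph{Step 4: the measure of $\cB_-$.}
Suppose that $x_1$ is rich, as it always is in part (1). Outside an event of probability $e^{-c\pi(x_1)}\le e^{-cR^\eta}$, the $x_1$-tube of the pair maximizing $\nu$ contains a weight above $7x_1$. Then $\mu(\cB_-)\le n^2e^{-3x_1}$. If $x_1$ is not rich, then $x_1=Rw$, and Proposition~\ref{prop:bridge}(1) and \eqref{eq:Zlower} give
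\[
\mu\big(\cB_-\cap\{d_I\ge10\sqrt{aRw}\}\big)\le2(n+1)e^{-7x_1}.
\]
Both bounds are at most $\frac12e^{-Rw}$. Finally, there are $O(\log n)$ levels, and $R^\eta\le n^{\kappa/8}\le a^{1/4}$. So the exceptional probabilities in Steps 1--4 add up to at most $Ce^{-cR^\eta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
By \eqref{eq:potter}, $\bbE(X_z\wedge w)^2\le n^{-1.3}$. Let $\sm=(L-1)\bbE(X_z\wedge w)$, and let $\Omega$ be the event that $Z_\be\ge e^{\sm-1}$ for all $I$ and $\be$. Jensen's inequality and \eqref{eq:lowertail} give $\bbP(\Omega^c)\le n^4\exp(-n^{0.3}/2)$.

Let $H'(s)$ be the sum of $X_z\wedge w$ over the sites of $s$ inside $I$. Since $e^y\le1+y+e^wy^2$ on $[0,w]$, every path has $\bbE e^{H'}\le\exp(\sm+ne^wn^{-1.3})\le e^{\sm+1}$. Normalize $\nu$ to have sum $1$. On $\Omega$, \eqref{eq:gibbs} gives
\[
\mu(M_I\le w,\ d_I\ge d)\le e^{1-\sm}\sum_\be\nu(\be)E_\be[e^{H'};d_I\ge d].
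\]
Integrate over the weights inside $I$ and apply Proposition~\ref{prop:bridge}(1).
\end{proof}

\section{Optimality}\label{sec:opt}
In this section the assumptions of Theorem~\ref{thm:lower} hold, $\kappa=\frac12$, $n$ is large, and constants may depend on $\bar\gb$. We have
\[
\gb=n^{1-2/\ga+o(1)},\qquad q(n)\asymp n^{-2},\qquad q(x)=n^{\ga-2+o(1)}x^{-\ga}\ \text{ uniformly on }[1,n].
\]
The bounds \eqref{eq:potter} and \eqref{eq:potter2} hold for $v\ge1$, with $\ga'$ and $\ga''$ as close to $\ga$ as we wish, and $g(x)\asymp q(x)/x$ for $x\ge1$. By a union bound, $\max_zX_z\le K_0n$ with probability as close to $1$ as we wish, if $K_0$ is large.

Let $\bP$ be the joint law of the environment and of a path $s$ sampled from $\mu$, with expectation $\bE$. The \emph{blocks} of length $L$ are the intervals $[jL,(j+1)L]\subseteq[0,n]$, $j\in\bbZ$.

When $\ga>\frac12$, write $h=h_n$ and define $\ell$ and $\gD$ by $\ell\gD=h^2$ and $\ell hq(\gD)=1$. The increasing function $\ell\mapsto\ell hq(h^2/\ell)$ tends to $0$ at any fixed multiple of $h$, by \eqref{eq:potter}, and to $\infty$ at any fixed multiple of $n$, by \eqref{eq:potter2}. Using also $h^3q(\gD)=\gD$, we get
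\begin{equation}\label{eq:ell}
\ell/h\to\infty,\qquad m:=n/\ell\to\infty,\qquad\gD\ge n^{\frac{2\ga-1}{2\ga+2}-o(1)} .
\end{equation}
Put $\Phi(w)=nq(w)^{2/3}w^{1/3}$. Then $\Phi(\gD)=m$. Since $\frac12<\ga<2$,
\begin{equation}\label{eq:Phi}
\Phi(w)\le C(v/w)^c\,\Phi(v),\qquad v\Phi(v)\le C(v/w)^c\,w\Phi(w)\qquad(1\le v\le w).
\end{equation}

We again state three lemmas first. The first shows that a positive fraction of the polymer has slope away from $\pm1$. The other two bound the weight that the polymer collects.

\begin{lem}\label{lem:flex}
For every $\gep>0$ there is $\gd>0$ such that for large $n$ and any integer $L\in[\log n,\gd n]$, with $\bP$-probability at least $1-\gep$, at least $\gd n/L$ blocks $I$ of length $L$ have $a_I(s)\ge\gd L$.
\end{lem}
We call such blocks \emph{flexible}.

\begin{lem}\label{lem:few}
Let $\gep>0$. With $\bP$-probability at least $1-\gep$, the sum $\sum_{z\in s}(X_z\wedge1)$ is at most a constant $K(\gep)$ if $\ga<\frac12$, and at most $n^\gep$ if $\ga=\frac12$.
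\end{lem}

\begin{lem}\label{lem:count}
Let $\ga>\frac12$. Let $N(w)$ be the number of sites of $s$ with $X_z>w$, and $\Psi(w)$ the total weight of its other sites. For every $\gep>0$ there is $K$ such that, with $\bP$-probability at least $1-\gep$,
\[
N(w)+\Psi(w)/w\le K\Phi(w)\qquad\text{for all }w\in[\gD,n].
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\ga\le\frac12$]
Let $L$ be even. If $\ga<\frac12$, take $L\sim cn$ with $c=c(\gep)$ small, and $h=h_n$. If $\ga=\frac12$, take $L\sim n^{1-2\gep}$ and $h=\sqrt L$. By Lemmas~\ref{lem:flex} and~\ref{lem:few}, with $\bP$-probability at least $1-2\gep$, at least $\gd n/(2L)$ blocks are flexible and have $H_I<1$. Hence, for environments outside a set of probability $4\gep$, some block satisfies
\[
\mu(a_I\ge\gd L,\ H_I<1)\ge\gd/4 .
\]
In \eqref{eq:gibbs}, a value $\be$ with $a(\be)\ge\gd L$ contributes at most $e\,\nu(\be)$ to the numerator for this event. By Proposition~\ref{prop:bridge}(4), for any $\gamma$ it contributes at least $e^{-C_\gd h^2/L}\nu(\be)$ to the numerator for the event that $|s-\gamma|>h$ at the midpoint of $I$. So $\mu(\ns{s-\gamma}>h)\ge\frac\gd{4e}e^{-C_\gd h^2/L}$ for all $\gamma$. As $\gep$ is arbitrary, the claims follow.
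\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $\ga>\frac12$]
We shall find a site which is far from $s$ and whose weight is close to its threshold. Use blocks of length $\lfloor\ell\rfloor$. For a block $I$, let $F_I$ be the set of sites in the middle third of $I$ whose vertical distance is at most $10h$ from the chord of $s$, and more than $2h$ from $s$. These sets depend only on $s$. We have $|F_I|\le C\ell h$, and $|F_I|\ge c\ell h$ if $I$ is flexible. Put $F=\bigcup_IF_I$.

Large constants $K_1,K_2,K_3$ will be chosen in this order. Let $J^-$ and $J^+$ be the unions of the $K_2$ blocks just before and just after $I$, and let
\[
\psi(x)=\frac{q(\gD)}{\gD\,g(x)}\,\one\{1\le x\le K_1\gD\}.
\]
By \eqref{eq:H2} and \eqref{eq:potter}, $\psi\le CK_1^3$. Also $\bbE\psi(X_z)\le K_1q(\gD)$. Call a flexible block $I$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $T_z\le K_1\gD$ for all $z\in F_I$.
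\item[(G2)] Inside each of $J^-$ and $J^+$ there is a site $y$ with $1-p_y\le e^{-3K_1\gD}$.
\item[(G3)] The sum of $\psi(X_z)$ over the sites $z\in F$ inside $J^-\cup I\cup J^+$ is at most $K_3$.
\end{enumerate}

\smallskip\noindent\emph{Step 1: with $\bP$-probability at least $1-5\gep$, there are at least $\gd m/2$ good blocks.}
Lemma~\ref{lem:flex} provides $\gd m$ flexible blocks, and we discard those that fail a condition.

By Lemma~\ref{lem:count} and \eqref{eq:Phi}, the number of blocks with $H_I(s)>K'\gD$ is at most $K\Phi(K'\gD)\le\gd m/10$, for large $K'$. With $\bP$-probability at least $1-2/n$, for every block the value $\be=\be_I(s)$ has $\mu$-probability at least $n^{-4}$ and satisfies $Z_\be\le n^2e^{H_I(s)}$. Indeed, for a given block each property fails with $\mu$-probability at most $n^{-2}$. By \eqref{eq:threshold} we then have $e^{-T_z}\ge n^{-4}P_\be(z\text{ is visited})/Z_\be$. By Proposition~\ref{prop:bridge}(3) and \eqref{eq:ell}, every flexible block with $H_I(s)\le K'\gD$ satisfies (G1), for a suitable $K_1$.

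For (G2), group the blocks into runs of $K_2$. A flexible block whose $J^+$ contains fewer than $\gd K_2/40$ flexible blocks is among the last $\gd K_2/40+1$ flexible blocks of its run, and similarly for $J^-$. So, for large $K_2$, all but $\gd m/5$ flexible blocks have $J^\pm\subseteq[0,n]$ and $a_{J^\pm}(s)\ge\gd'|J^\pm|$, where $\gd'=\gd^2/40$.

Fix an interval $J$ made of $K_2$ blocks, and large constants $W$ and $R$. Apply Lemma~\ref{lem:slab}(1) to $J$ with $w=W\gD$, for each $a=2^i\gd'|J|\le|J|$, $i\ge0$. If $K_2$ is large in terms of $\gd$, $W$ and $R$, then $r(Rw)\ge h$ and $\pi(Rw)\ge cK_2(RW)^{-2}\ge R$. Therefore
\[
\bP\big(a_J\ge\gd'|J|,\ M_J\le W\gD\big)\le C_\gd\, e^{-cR^\eta}.
\]
Next condition on $s$, on the heaviest site of $s$ inside $J$ being $y$ and having weight above $W\gD$, and on all the other weights. Then $X_y$ has density proportional to $g(x)p(x-T_y)\one\{x>W'\}$, for some $W'\ge W\gD$. With $T=T_y\vee W'$, the integral of this function is at least $q(T)/2$. For $1\le x\le T$ we have $g(x)\le C(1+T-x)^3q(T)/T$. So the integral over $x\le T_y+3K_1\gD$ is at most
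\[
C\frac{q(T)}T\Big(\int_0^\infty(1+v)^3e^{-v}dv+3K_1\gD\Big).
\]
Thus $1-p_y\le e^{-3K_1\gD}$, except with conditional probability $CK_1/W$. Choose $W$ and $R$, and then $K_2$, large. By Markov's inequality, with probability at least $1-\gep$, at most $\gd m/10$ further blocks fail (G2).

For $z\notin s$, the probability $\mu(s)$ is decreasing in $X_z$, and $\bbP(X_z\le1)\ge\frac12$. Hence $\bbE[\psi(X_z)\mu(s)]\le2\,\bbE\psi(X_z)\,\bbE\mu(s)$ for each fixed $s$. The sum in (G3) therefore has mean at most $CK_1K_2\,\ell hq(\gD)=CK_1K_2$. For large $K_3$, with probability at least $1-\gep$, at most $\gd m/10$ blocks fail (G3). This completes Step 1.

\smallskip\noindent\emph{Step 2: creating a near-tie.}
Let $u=K_4h^2/n$ with $K_4\ge10$. Then $u=K_4\gD/m\le\gD$ for large $n$. Let $\cG$ be the event that there are at least $\gd m/2$ good blocks and that $p_z\le e^{-u}$ for all $z\in F$. We show that $\cG$ is unlikely. Define
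\[
\Sigma=\sum_{z\in F}\psi(X_z)\one\{p_z\ge\tfrac12e^{-u/2}\},\qquad K_5=K_3+CK_1^3 .
\]
Take a configuration in $\cG$, a good block $I$ and a site $z\in F_I$. Note that $T_z\ge X_z+u-1$. Keep $s$ fixed, and raise $X_z$ to a value
\[
x\in[T_z-u/2,\ T_z-u/4]\subseteq[1,K_1\gD].
\]
The new value of $p_z$ lies in $[\frac12e^{-u/2},\frac12]$. In particular $Z$ is at most doubled, and $\mu(s)$ keeps at least half of its value.

Let $z'\in F$ lie outside $J^-\cup I\cup J^+$, and let $y$ be the site of (G2) between $z$ and $z'$. Given a visit to $y$, the probability of visiting $z'$ is unchanged, and so it is at most $2e^{-u}$. The new probability of missing $y$ is at most $e^{K_1\gD}e^{-3K_1\gD}\le e^{-u}$. Thus the new $p_{z'}$ is at most $3e^{-u}<\frac12e^{-u/2}$. By (G3), the new configuration has $\Sigma\le K_5$, and $z$ contributes to $\Sigma$.

Expand $\bE[\Sigma;\Sigma\le K_5]$ as a sum over $s$ and $z$. In each term fix the other weights, and keep only the values $x$ of $X_z$ described above, provided some value of $X_z$ gives a configuration in $\cG$ with $z$ in a good block. Since $g\psi=q(\gD)/\gD$ on $[1,K_1\gD]$, we obtain
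\[
K_5\ge\bE[\Sigma;\Sigma\le K_5]\ge\frac{q(\gD)}\gD\cdot\frac u4\cdot\frac12\,\bE\Big[\sum_{I\text{ good}}|F_I|;\ \cG\Big]\ge c\gd\,\frac{um}{\gD}\,\bP(\cG)=c\gd K_4\,\bP(\cG).
\]
For large $K_4$ we get $\bP(\cG)\le\gep$. So, with $\bP$-probability at least $1-6\gep$, some site at vertical distance more than $2h$ from $s$ has $p_z>e^{-u}$.

Suppose that an environment admits $\gamma$ with $\mu(\ns{s-\gamma}>h)\le e^{-u}$. Then no such site exists for any $s$ within distance $h$ of $\gamma$, and these paths have mass at least $\frac12$. Such environments therefore have probability at most $12\gep$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flex}]
We use the following facts from \cite[Theorem~2.1, Lemma~3.1 and Proposition~3.3]{HM}; see also \cite[Sections~2 and~4]{AL}. Divide the positions and the weights $X_z$ by $n$. For each $k$, the $k$ largest weights and their positions converge in law to those of a Poisson process on $\{|y|\le t\wedge(1-t)\}\times(0,\infty)$ with intensity $c\,x^{-\ga-1}\,dt\,dy\,dx$. In this process, the supremum of the weight collected by a $1$-Lipschitz curve is a.s.\ finite. The most that a path can collect from outside the $k$ largest weights tends to $0$ in probability as $k\to\infty$, both in the limit and uniformly in large $n$.

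For $v\le1$, let $\Theta(v)$ be the supremum of the limiting weight over $v$-Lipschitz curves from $(0,0)$ to $(1,0)$. The map $y\mapsto y/v$ shows that $\Theta(v)$ has the law of $v^{1/\ga}\Theta(1)$. Also $\Theta(v)\le\Theta(1)$. So $\Theta(1)\wedge K-\Theta(v)\wedge K$ is nonnegative, with mean at most $K(1-v^{1/\ga})$. Hence there is $K'$, independent of $v$, such that
\[
\Theta(1)-\Theta(v)\le K'(1-v)\qquad\text{with probability at least }1-\gep/4 .
\]
Let $\mathsf h(x)=-x\log x-(1-x)\log(1-x)$. Since $\mathsf h'(0+)=\infty$, we can fix $v<1$ with $\mathsf h(\frac{1-v}2)\ge(K'+3)(1-v)$.

Almost surely, no segment joining two of the Poisson points or corners has slope $\pm v$ or $\pm1$. The maxima restricted to the $k$ largest weights, for slopes $v$ and $1$, therefore converge jointly. So for large $k$ and $n$, with probability at least $1-\gep/2$, there is a polygonal line from $(0,0)$ to $(n,0)$ with slopes in $[-v,v]$, whose at most $k$ interior vertices are sites of total weight at least $\max_sH(s)-(K'+1)(1-v)n$. At least $(n+1)^{-k-1}\exp(n\mathsf h(\frac{1-v}2))$ paths visit all these sites. Thus $\log Z\ge\max_sH(s)+(1-v)n$, and every path has $\mu(s)\le e^{-(1-v)n}$.

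The number of paths with fewer than $\gd n/L$ flexible blocks is at most $2^{n/L}\,2^{\gd n+L}\,(2e^{L\mathsf h(\gd)})^{n/L}$. For small $\gd$ this is at most $e^{(1-v)n/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
For $x,x'\ge0$ we have $p(x-T_z)\le e^xp(x'-T_z)$. Hence $\bbE[p_z\mid X_z=x]\le\bbE\min\{1,e^xp_z\}\le\bbE V_z$, where $V_z$ is defined with $u=x\vee1$ and $h=\sqrt{un}$. By \eqref{eq:volume} and $A\le C$, the sum over all sites is at most $Cn^{3/2}\sqrt{x\vee1}$. Therefore
\[
\bE\sum_{z\in s}(X_z\wedge1)\one\{X_z\le K_0n\}\le Cn^{3/2}\,\bbE\big[\sqrt{X_z};X_z\le K_0n\big]\le Cn^{3/2}\int_0^{K_0n}\frac{q(x)}{\sqrt x}\,dx .
\]
If $\ga<\frac12$, this is bounded, by \eqref{eq:potter} with $\ga'<\frac12$. If $\ga=\frac12$, it equals $Cn^{3/2}\sqrt\gb\int_0^{K_0n/\gb}\bar F(t)t^{-1/2}dt=n^{o(1)}$. Markov's inequality completes the proof.
\end{proof}

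\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $w_j=2^{-j}K_0n$ for $0\le j\le J$, where $w_J\in[\log n,2\log n)$. Put $w_j'=w_j$ for $j<J$, $w'_J=1$, and $\Phi_j=nq(w_j')^{2/3}w_j^{1/3}$. By \eqref{eq:Phi}, $\sum_{i\le j}\Phi_i\le C\Phi_j$ and $\Phi_j\ge c(K_0)2^{cj}$.

A \emph{chain} is a set of sites lying on a common path. Its \emph{polygon} joins $(0,0)$, these sites and $(n,0)$. For chains $\Gamma\subseteq\Gamma'$, let $\cE(\Gamma,\Gamma')$ be the integral over $[0,n]$ of the squared difference between the slopes of their polygons. Let $\Gamma_j=\{z\in s:X_z>w_j'\}$, $N_j=|\Gamma_j|$ and $\cE_j=\cE(\Gamma_{j-1},\Gamma_j)$. Let $\Psi_j$ be the total weight of $s$ outside $\Gamma_j$. We work on the event $\max_zX_z\le K_0n$, on which $\Gamma_0=\emptyset$.

Fix a small $\gl>0$. We claim that with $\bP$-probability as close to $1$ as we wish, for all $1\le j\le J$,
\begin{align}
\cE_j&\le2\Psi_{j-1}+12(N_j+1)\log n,\label{eq:a}\\
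\Psi_J&\le7n\,\bbE(X_z\wedge1)+6(N_J+1)\log n,\label{eq:b}\\
N_j&\le\gl\sum_{i=1}^j\cE_i/w_i+K\Phi_j .\label{eq:c}
\end{align}
Here and below, $K$ denotes constants that may depend on $\gl$ and $\gep$.

For chains $\Gamma\subseteq\Gamma'$, a uniform path conditioned to visit $\Gamma$ visits $\Gamma'$ with probability at most $(n+1)^{|\Gamma|+1}e^{-\cE(\Gamma,\Gamma')/2}$. This follows from \eqref{eq:tilt} below and Hoeffding's inequality, applied on each segment of the polygon of $\Gamma$. Bounding $Z$ below by the contribution of the paths through $\Gamma$, we get
\[
\mu(\Gamma_{j-1}=\Gamma,\ \Gamma_j=\Gamma',\ \Psi_{j-1}\le y)\le(n+1)^{|\Gamma|+1}e^{y-\cE(\Gamma,\Gamma')/2}.
\]
Take $y=\cE(\Gamma,\Gamma')/2-6(|\Gamma'|+1)\log n$. There are at most $(2n^2)^N$ choices of $(\Gamma,\Gamma')$ with $|\Gamma'|=N$, so a union bound proves \eqref{eq:a}.

Similarly, $\mu(\Gamma_J=\Gamma,\Psi_J>y)$ is at most $e^{-y}$ times the average of $e^{2\Psi_J}$ over the paths through $\Gamma$. For each path, $\bbE e^{2\Psi_J}\le\exp(7n\bbE(X_z\wedge1))$. A union bound over $\Gamma$ proves \eqref{eq:b}.

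For \eqref{eq:c}, let $\Xi_j$ be the sum of $\exp(|G_j|-\gl\sum_{i=1}^j\cE(G_{i-1},G_i)/w_i)$ over all chains $\emptyset=G_0\subseteq\dots\subseteq G_j$ for which the weights on $G_i\setminus G_{i-1}$ exceed $w_i'$. Consider a segment of duration $L$ of the polygon of $G_{i-1}$. Insert $k$ new sites in it, with successive time gaps $t_1,\dots,t_k$. Summing over their heights gives Gaussian sums, with product at most $\prod_{b=1}^k K\sqrt{w_it_b}$. So, with $\rho=Kq(w_i')\sqrt{w_i}$, this segment contributes to the expectation a factor of at most
\[
1+\sum_{k\ge1}\binom Lk\Big(\frac Lk\Big)^{k/2}\rho^k\le\sum_{k\ge0}\Big(\frac{(\rho^{2/3}L)^k}{k!}\Big)^{3/2}\le\exp\big(\tfrac32\rho^{2/3}L\big).
\]
The product over the segments is at most $e^{K\Phi_i}$, whatever $G_{i-1}$ is. Hence $\bbE\Xi_j\le e^{K\Phi_j}$. Markov's inequality and a union bound over $j$ prove \eqref{eq:c}, with a larger $K$.

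We now combine the three bounds. For $i\le j$ we have $\Psi_{i-1}\le\Psi_j+\sum_{l=i}^j2w_l(N_l-N_{l-1})$, and so
\[
\sum_{i=1}^j\Psi_{i-1}/w_i\le2\Psi_j/w_j+4N_j .
\]
Also $\sum_{i\le J}\log n/w_i\le2$. Inserting \eqref{eq:a} into \eqref{eq:c} therefore gives, for small $\gl$,
\[
w_jN_j\le8\gl\Psi_j+Kw_j\Phi_j .
\]
Together with $\Psi_{j-1}\le\Psi_j+2w_jN_j$ and \eqref{eq:b}, this yields
\[
\Psi_{j-1}\le(1+16\gl)\Psi_j+Kw_j\Phi_j,\qquad\Psi_J\le14n\,\bbE(X_z\wedge1)+Kw_J\Phi_J .
\]
Iterate, using \eqref{eq:Phi}. For small $\gl$ and $j<J$ we obtain
\[
\Psi_j\le Kw_j\Phi(w_j)+Kn^{C\gl}\big(n\,\bbE(X_z\wedge1)+w_J\Phi_J\big).
\]
The last bracket is at most $n^{\xi+o(1)}$, where $\xi=\max\{2-\frac2\ga,\frac{2\ga-1}3\}$. By \eqref{eq:ell}, $\gD\Phi(\gD)\ge n^{\frac{2\ga-1}{\ga+1}-o(1)}$. For $\frac12<\ga<2$ we have $\xi<\frac{2\ga-1}{\ga+1}$. So, if $\gl$ is small enough, $\Psi(w)\le Kw\Phi(w)$ for all $w\in[\gD,K_0n]$, and hence for all $w\ge\gD$. Finally, $N(w)\le\sum_{i\ge1}\Psi(2^iw)/(2^{i-1}w)\le K\Phi(w)$ by \eqref{eq:Phi}.
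\end{proof}

\section{Proofs for Subsection~\ref{sub:paths}}\label{sec:deferred}
\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
Let $\widetilde P$ be the law of the walk on $I$ which starts at the first endpoint and has i.i.d.\ steps $\pm1$, with mean equal to the slope of $\chi_\be$. The rarer step has probability $\rho=a(\be)/L\le\frac12$. The bridge $P_\be$ is this walk conditioned on its most likely endpoint, so
\begin{equation}\label{eq:tilt}
P_\be\le(n+1)\widetilde P .
\end{equation}
Under $\widetilde P$, the increments of $s-\chi_\be$ are centered and bounded by $2$, with variance at most $8a/L$.

In (1) we may assume $d\le2a$, and the first bound follows from \eqref{eq:tilt} and Bernstein's inequality. The second is Hoeffding's inequality for sampling without replacement \cite{H}.

In (2), the total variation of $s-\chi_\be$ is at most $8a$, which settles the case $x>a$. For $x\le a$ put $\gl=\frac12\sqrt{x/a}$. Let $D_j$ be the largest displacement of $s-\chi_\be$ from its initial value in the $j$-th interval, and $L_j$ the length of that interval. Under $\widetilde P$ the $D_j$ are independent, and Doob's inequality gives $\widetilde Ee^{\gl D_j}\le8e^{8\gl^2aL_j/L}$. Hence
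\[
P_\be\Big(\sum_jD_j>60\sqrt{ax}\Big)\le(n+1)\,8^ke^{2x-30x}\le e^{-20x}.
\]
The $j$-th oscillation is at most $2D_j$.

In (3), the point $(t,y)$ splits $I$ into two parts, each of some length $L'\ge L/3$. In each part it prescribes a number $j$ of rarer steps with $|j-L'\rho|=d/2$, and $0\le j\le L'$. The $\widetilde P$-probability of this number is at least $(L'+1)^{-1}e^{-L'\mathrm{KL}}$, where $\mathrm{KL}$ is the relative entropy of Bernoulli$(j/L')$ with respect to Bernoulli$(\rho)$. We have
\[
L'\,\mathrm{KL}\le\frac{(j-L'\rho)^2}{L'\rho(1-\rho)}\le\frac{3d^2}{2a}.
\]
The product of the two probabilities is a lower bound for $P_\be(s(t)=y)$.

In (4), Stirling's formula shows that each value of the right parity within distance $3h$ of the chord is taken at the midpoint with probability at least $c_\gd L^{-1/2}e^{-C_\gd h^2/L}$. Sum over the values whose distance from the chord lies in $(h,3h]$, on the side away from $y$. The prefactor is absorbed because $h^2\ge L$.
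\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
Let $\varphi=s-s'$, and let $j^*$ be the largest $j$ such that $J$ contains two points of $2^j\bbZ$. For $0\le j\le j^*$, let $\varphi_j$ interpolate $\varphi$ linearly between the points of $J\cap2^j\bbZ$, with its first and last pieces prolonged to the ends of $J$. Let $\gd_j$ be the largest absolute second difference of $\varphi$ at three consecutive points of $J\cap2^j\bbZ$, or $0$ if there are only two points. Then $\gd_j$ is at most four times the term $L=2^{j+1}$ of the sum in the statement.

Let $j<j^*$. Between the extreme points of $J\cap2^{j+1}\bbZ$ we have $|\varphi_j-\varphi_{j+1}|\le\gd_j/2$. Beyond either extreme point, both functions are affine on a stretch shorter than $2^{j+1}$. They start from the same value, and their slopes differ by at most $\frac32\gd_j2^{-j}$. So $|\varphi_j-\varphi_{j+1}|\le3\gd_j$ on $J$.

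Since $J$ contains at most three points of $2^{j^*}\bbZ$, the function $\varphi_{j^*}$ is within $2\gd_{j^*}$ of an affine function. Hence $\varphi$ is within $3\sum_j\gd_j$ of an affine function. As $\varphi$ vanishes at both ends of $J$, we conclude that $|\varphi|\le6\sum_j\gd_j$ on $J$.
\end{proof}

\end{document}
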